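# A short proof that the q-Gaussian laws are freely infinitely divisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a polynomial that has only real zeros and is positive on $(-2,2)$. We prove, by counting the roots of one polynomial, that the law with density proportional to $P(x)\sqrt{4-x^2}$ on $[-2,2]$ is freely infinitely divisible. Taking limits gives the theorem of Anshelevich, Belinschi, Bożejko and Lehner that the $q$-Gaussian law is freely infinitely divisible for every $q\in[0,1]$, including the normal law.

## 1. Introduction

For $0\le q<1$, the $q$-Gaussian law $\nu_q$ of Bożejko and Speicher [BS, BKS] is the law of $X/\sqrt{1-q}$, where $X$ has density

$$
f_q(x)=\frac{\sqrt{4-x^2}}{2\pi}\prod_{n\ge1}(1-q^n)\big((1+q^n)^2-q^nx^2\big),\qquad |x|\le 2. \tag{1}
$$

By Jacobi's triple product identity, the product equals the Chebyshev series $\sum_{k\ge0}(-1)^kq^{k(k+1)/2}U_{2k}(x/2)$ used in [ABBL]. The law $\nu_0$ is the semicircle law, and $\nu_1$ is the standard normal law.

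A probability measure on $\mathbb R$ is *freely infinitely divisible* (FID) if it has an $n$-th root for free additive convolution for every $n$.

**Theorem 1** ([ABBL]). *The law $\nu_q$ is FID for every $q\in[0,1]$.*

### Previous work

Belinschi, Bożejko, Lehner and Speicher [BBLS] proved the case $q=1$. Arizmendi and Belinschi [AB] reproved it by showing that the laws with density proportional to $(4-x^2)^{n-1/2}$, $n=1,2,\dots$, are FID. Hasebe [H1] treated many beta and Student laws and gave a further proof for $q=1$. These proofs rely on differential identities for the Cauchy transforms.

For $0<q<1$, the only proof I know is the original one in [ABBL]. It inverts a transcendental entire function, a partial theta series. To do so it computes the order of that function, applies the Denjoy–Carleman–Ahlfors theorem in two forms, follows preimage curves through critical points, and constructs a contour for Rouché's theorem.

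### What is new

We deduce Theorem 1 from the following result, which appears to be new.

**Theorem 2.** *Let $P$ be a real polynomial with no non-real zeros, positive on $(-2,2)$, and normalized so that*

$$
d\mu(x)=\frac1{2\pi}P(x)\sqrt{4-x^2}\;\mathbf 1_{[-2,2]}(x)\,dx
$$

*is a probability measure. Then $\mu$ is FID.*

For such a measure, the function to be inverted is a polynomial $g$ of degree $d=\deg P+1$. A connectedness argument shows that the relevant component of $\{\operatorname{Im} g>0\}$ has angular width at most $\pi/d$ at infinity. The $d$ preimages of a large value are asymptotically $2\pi/d$ apart in angle, so the component contains only one of them.

This observation replaces all the entire function theory and all the curve and contour constructions of [ABBL]. The proof needs no analysis of critical points and no differential equation, and it does not assume the case $q=1$. The only result it takes from free probability is the Bercovici–Voiculescu criterion, which all the proofs above also use.

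### Borrowed ideas

The strategy of inverting a continuation of the Cauchy transform, and Step 4 below, come from [BBLS, ABBL]. The substitution $z=w+1/w$ is used in [ABBL], as is the idea of combining the reality of the zeros of $g(w)-g(1/w)$ with the sign of $\operatorname{Im} g(1/w)$. A related sign argument, together with approximation by finite products, appears for other laws in [H2]. The approximation of the normal law in Section 4 is that of [AP, AB].

## 2. The standard criterion

Let $\mathbb H$ be the open upper half-plane. For a probability measure $\mu$ on $\mathbb R$, put $G(z)=\int(z-x)^{-1}d\mu(x)$ for $z\notin\mathbb R$. If $\operatorname{Im} z<0$, the Cauchy–Schwarz inequality gives

$$
\operatorname{Im} G(z)=|\operatorname{Im} z|\int\frac{d\mu(x)}{|z-x|^2}\ge|\operatorname{Im} z|\,|G(z)|^2 .
$$

Hence

$$
G(z)\in\mathbb H\quad\text{and}\quad \operatorname{Im}\Big(z-\frac1{G(z)}\Big)\ge0\qquad(\operatorname{Im} z<0). \tag{2}
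$$

The function $F=1/G$ on $\mathbb H$ has a right inverse $F^{-1}(u)\sim u$ on a truncated cone at $i\infty$. The Voiculescu transform of $\mu$ is $F^{-1}(u)-u$. Bercovici and Voiculescu [BV, Theorem 5.10] proved that *$\mu$ is FID if and only if this transform extends to a holomorphic function on $\mathbb H$ with nonpositive imaginary part.*

We work with the following property of $\mu$.

> $(*)$ There is a holomorphic function $R$ on $\mathbb H$ with $\operatorname{Im} R\ge0$ such that $R(G(z))=z-1/G(z)$ whenever $\operatorname{Im} z<0$.

The next lemma is well known. We include its proof for completeness.

**Lemma 3.** *A measure with property $(*)$ is FID. Property $(*)$ is preserved by dilations and by weak convergence of probability measures.*

*Proof.* The function $\phi(u)=\overline{R(1/\bar u)}$ is holomorphic on $\mathbb H$ and has $\operatorname{Im}\phi\le0$. Since $G(\bar z)=\overline{G(z)}$, it satisfies $\phi(F(z))=z-F(z)$ for $z\in\mathbb H$. So it extends the Voiculescu transform, and $\mu$ is FID.

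Under dilation by $a>0$, replace $R(\zeta)$ by $aR(a\zeta)$.

Suppose that $\mu_N\to\mu$ weakly and that each $\mu_N$ satisfies $(*)$. For $\operatorname{Im} z<0$ we have $G_N(z)\to G(z)\in\mathbb H$, and so $R_N(G_N(z))\to z-1/G(z)$. By Montel's theorem, a subsequence of $(R_N)$ converges locally uniformly, either to $\infty$ or to a holomorphic function $R$. The preceding limit excludes $\infty$ and shows that $R$ is as required in $(*)$. ∎

## 3. Proof of Theorem 2

We show that $\mu$ has property $(*)$. Put

$$
J(w)=w+1/w,\qquad D=\{w\in\mathbb H:|w|<1\}.
$$

The map $J$ sends $D$ onto the lower half-plane, the open upper unit semicircle onto $(-2,2)$, and the rest of $\mathbb H$ onto $\mathbb H$.

### Step 1. The Cauchy transform is a polynomial in $w$

The real Laurent polynomial $\Theta(w)=(w-1/w)P(J(w))$ changes sign under $w\mapsto1/w$. Therefore

$$
\Theta(w)=g(w)-g(1/w),\qquad g(w)=\sum_{k=1}^d c_kw^k,
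$$

where the $c_k$ are real, $d=\deg P+1$ and $c_d\neq0$. Setting $w=e^{i\theta}$ gives $P(2\cos\theta)\sin\theta=\sum_k c_k\sin k\theta$.

For $w\in D$, summing geometric series gives

$$
\frac{\sin\theta}{J(w)-2\cos\theta}=\sum_{k\ge1}w^k\sin k\theta ,
$$

uniformly in $\theta$. Substituting $x=2\cos\theta$ and using the orthogonality of the sines, we get

$$
G(J(w))=\frac2\pi\int_0^\pi\frac{\sin\theta}{J(w)-2\cos\theta}\,P(2\cos\theta)\sin\theta\,d\theta=g(w)\qquad(w\in D). \tag{3}
$$

By (2), $g(D)\subset\mathbb H$. Let $\Omega$ be the connected component of the open set $g^{-1}(\mathbb H)$ that contains $D$. Then $g$ is real on $\partial\Omega$. Also $\Omega\subset\mathbb H$, because $g$ is real on $\mathbb R$.

### Step 2. At infinity, $\Omega$ has angular width at most $\pi/d$

For $w\in\mathbb H$, the point $J(w)$ is either non-real or in $(-2,2)$. By the hypotheses on $P$, it follows that $\Theta$ has no zeros in $\mathbb H$. For $0<\theta<\pi$, the value $\Theta(e^{i\theta})=2i\sin\theta\,P(2\cos\theta)$ is a positive multiple of $i$. Hence $\Theta$ has a continuous argument $A:\mathbb H\to\mathbb R$ that equals $\pi/2$ on the unit semicircle.

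If $w\in\Omega$ and $|w|>1$, then $1/\bar w\in D$, and so

$$
\operatorname{Im}\Theta(w)=\operatorname{Im} g(w)+\operatorname{Im} g(1/\bar w)>0 .
$$

Consider the function on $\Omega$ that equals $\pi/2$ for $|w|\le1$ and $A(w)$ for $|w|\ge1$. It is continuous, and by the last inequality it never takes a value in $\pi\mathbb Z$. Since $\Omega$ is connected and contains $D$,

$$
0<A(w)<\pi\qquad(w\in\Omega,\ |w|>1). \tag{4}
$$

Now take $\arg w\in(0,\pi)$ on $\mathbb H$. Then $A(w)-d\arg w$ is a continuous argument of $\Theta(w)/w^d$, and $\Theta(w)/w^d\to c_d\ne0$ as $w\to\infty$. Since the sets $\{w\in\mathbb H:|w|>r\}$ are connected, there is a real constant $\beta$ such that

$$
d\arg w=A(w)+\beta+o(1)\qquad(w\to\infty,\ w\in\mathbb H).
$$

By (4), every limit point of $w/|w|$, as $w\to\infty$ in $\Omega$, lies on the arc

$$
\Gamma=\{e^{i\theta}:\ \beta/d\le\theta\le(\beta+\pi)/d\},
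$$

which has length $\pi/d$.

### Step 3. The map $g:\Omega\to\mathbb H$ is a bijection

For $\zeta\in\mathbb H$, let $n(\zeta)$ be the number of roots of $g(w)=\zeta$ in $\Omega$, counted with multiplicity. The $d$ complex roots depend continuously on $\zeta$. None lies on $\partial\Omega$, where $g$ is real. So $n$ is constant on $\mathbb H$, and $n\geq1$ because $\Omega$ is nonempty.

Take $\zeta=it^d$ and let $t\to+\infty$. The polynomial $t^{-d}g(tu)-i$ in $u$ converges coefficientwise to $c_du^d-i$. So the roots of $g(w)=it^d$ can be labelled

$$
w_j(t)=t\,(u_j+o(1)),\qquad j=1,\dots,d,
$$

where $u_1,\dots,u_d$ are the $d$-th roots of $i/c_d$. The directions $u_j/|u_j|$ are spaced $2\pi/d$ apart, so at most one of them lies on $\Gamma$. By Step 2, at most one $w_j(t)$ lies in $\Omega$ when $t$ is large.

Thus $n\equiv1$, and $g:\Omega\to\mathbb H$ has a holomorphic inverse $h:\mathbb H\to\Omega$.

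### Step 4. Conclusion

Define a holomorphic function on $\mathbb H$ by

$$
R(\zeta)=J(h(\zeta))-1/\zeta .
$$

If $\operatorname{Im} z<0$, write $z=J(w)$ with $w\in D$. By (3), $h(G(z))=w$, and so $R(G(z))=z-1/G(z)$.

It remains to check the sign of $\operatorname{Im} R$. Let $\zeta\in\mathbb H$ and $w=h(\zeta)\in\mathbb H$.

- If $|w|<1$, then $\zeta=G(z)$ with $z=J(w)$ in the lower half-plane. So $\operatorname{Im} R(\zeta)\ge0$ by (2).
- If $|w|\ge1$, then both $J(w)$ and $-1/\zeta$ have nonnegative imaginary part. So again $\operatorname{Im} R(\zeta)\ge0$.

Hence $\mu$ has property $(*)$, and it is FID by Lemma 3. ∎

## 4. Proof of Theorem 1

By Section 3 and Lemma 3, it suffices to obtain $\nu_q$ from the measures of Theorem 2 by dilations and weak limits.

**The case $0\le q<1$.** Put

$$
P_N(x)=\prod_{n=1}^N\Big(1-\frac{q^n}{(1+q^n)^2}\,x^2\Big).
$$

Since $0\le q^n/(1+q^n)^2\le1/4$, the polynomial $P_N$ has no non-real zeros, and $0<P_N\le1$ on $(-2,2)$. So a positive multiple of $P_N$ satisfies the hypotheses of Theorem 2. By (1) and dominated convergence, the corresponding probability measures converge weakly to $f_q(x)\,dx$. Dilation by $(1-q)^{-1/2}$ gives $\nu_q$.

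**The case $q=1$.** Take $P$ proportional to $(1-x^2/4)^N$ in Theorem 2, and dilate by $\sqrt{N/2}$. The resulting density is proportional to

$$
\Big(1-\frac{x^2}{2N}\Big)^{N+1/2}\mathbf 1_{\{x^2\le2N\}} .
$$

This function is bounded by $e^{-x^2/2}$ and converges to it pointwise. By dominated convergence, the laws converge weakly to $\nu_1$. ∎

**Remark.** The hypothesis on the zeros in Theorem 2 cannot be dropped. For $0<b<1$, the polynomial $P(x)=1+b(x^2-1)$ is positive on $\mathbb R$. It gives a symmetric probability measure with moments $m_2=1+b$ and $m_4=2+3b$. The fourth free cumulant of this measure is $m_4-2m_2^2=-b-2b^2<0$, whereas that of a compactly supported FID law is nonnegative.
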